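\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}

\title{Local rainbow colorings for cliques and for graphs with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every vertex of $K_n$ is given its own $k$-coloring of $E(K_n)$, and that every copy of a graph $H$ is rainbow in the coloring of at least one of its vertices. Alon and Ben-Eliezer defined $C(n,H)$ to be the least $k$ for which this is possible. We prove the following.
\begin{itemize}
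\item For every $r\geqslant5$, $C(n,K_r)=\Omega(n^{1-1/\lfloor (r+1)/3\rfloor})$. This improves the bounds of Cheng and Xu and of Janzer and Janzer for all $r\geqslant 11$.
\item $C(n,K_4)=\Theta(n^{1/3})$ and $C(n,K_5)=n^{1/2+o(1)}$. In particular, the exponent above is optimal for $r=5$.
\item For every $\varepsilon>0$, every graph $H$ with sufficiently many edges satisfies $C(n,H)=\Omega(n^{1-\varepsilon})$.
\item $C(n,P_3\sqcup K_2)=n^{o(1)}$. This settles the one case left open by Janzer and Janzer in the classification of the graphs $H$ for which $C(n,H)$ grows polynomially.
\end{itemize}
\end{abstract}

\section{Introduction}

The fusion method turns questions about lower bounds in circuit complexity into questions in extremal combinatorics. One such question, due to Karchmer and Wigderson~\cite{KW,Wig}, arises from span programs.

\begin{problem}\label{prob:KW}
Estimate the least $k$ for which there are $k$-colorings $\chi_1,\dots,\chi_n$ of $\{0,1\}^n$ with the following property. Any three distinct vectors receive three distinct colors under some $\chi_i$ such that their $i$-th coordinates are not all equal.
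\end{problem}

Vectors of weight two can be read as edges of $K_n$, and this led Alon and Ben-Eliezer~\cite{AB} to a problem on graphs. For a graph $H$, let $C(n,H)$ be the least $k$ for which there are colorings $f_v:E(K_n)\to[k]$, one for each vertex $v$, such that every copy $T$ of $H$ in $K_n$ has a vertex $v$ with $f_v$ injective on $E(T)$. The colorings need not be proper. The value $C(n,P_3)$ is a lower bound in Problem~\ref{prob:KW}. A hypergraph version is studied in~\cite{LLSWW}.

Alon and Ben-Eliezer determined when $C(n,H)$ is bounded. They asked whether it is polynomial in all other cases, and whether the exponent for $K_r$ tends to $1$ as $r$ grows. Cheng and Xu~\cite{CX} made progress on both questions, and Janzer and Janzer~\cite{JJ} answered them, the first negatively and the second positively. The results relevant to this paper are as follows.

\begin{theorem}[\cite{AB,CX,JJ}]\label{thm:known}\
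\begin{itemize}
\item \cite{AB} If $H$ has $r$ vertices, then $C(n,H)=O(n^{1-2/r})$.
\item \cite{CX} $C(n,K_r)=\Omega(n^{2/3})$ for $r\geqslant8$, and $C(n,K_{s,t})=\Omega(n^{2/3})$ for $t\geqslant s\geqslant7$. Also $C(n,C_4)=\Omega(n^{1/3})$.
\item \cite{CX} $C(n,H)=\Omega(n^{1/2})$ if $H$ is a star with at least $5$ edges, a matching with at least $7$ edges, or a path with at least $8$ edges.
\item \cite{JJ} For even $r\geqslant4$, $C(n,K_r)\geqslant C(n,C_r)=\Omega(n^{1-4/(r+2)})$. For large odd $r$, $C(n,K_r)=\Omega(n^{1-10/(r-3)})$.
\item \cite{JJ} Suppose that $H$ is not $P_3\sqcup K_2$ together with any number of isolated vertices. If $H$ has at least $5$ edges, or is triangle-free with $4$ edges, then $C(n,H)=\Omega(n^b)$ for some $b>0$. Otherwise $C(n,H)=n^{o(1)}$.
\end{itemize}
\end{theorem}

Our main result lowers the constants $4$ and $10$ in the bounds for cliques to $3$.

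\begin{theorem}\label{thm:cliques}
For every integer $r\geqslant5$,
\[
C(n,K_r)=\Omega\Bigl(n^{1-\frac{1}{\lfloor (r+1)/3\rfloor}}\Bigr).
\]
\end{theorem}

This improves on all earlier bounds known to us for $r=5$ and for every $r\geqslant11$. For $6\leqslant r\leqslant10$ it recovers the best known exponents. The proof combines two ideas from earlier work. Janzer and Janzer~\cite{JJ} use cycles in which each vertex gives its two incident edges the same color. Cheng and Xu~\cite{CX} defeat two colorings at once by means of one edge with two different partners. We find one path with two different partner paths, each about a third as long as the cycle would be if it used all $r$ vertices. The same argument applies to complete bipartite graphs.

\begin{theorem}\label{thm:bipartite}
For all integers $t\geqslant s\geqslant4$,
\[
C(n,K_{s,t})=\Omega\Bigl(n^{1-\frac{1}{2\lfloor (s-1)/3\rfloor+1}}\Bigr).
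\]
\end{theorem}

Next we determine the exponent for the two smallest cliques on which $C(n,K_r)$ is unbounded. The previous upper bounds were $O(n^{1/2})$ and $O(n^{3/5})$.

\begin{theorem}\label{thm:small}
We have
\begin{itemize}
\item $C(n,K_4)=\Theta(n^{1/3})$ and $C(n,C_4)=\Theta(n^{1/3})$;
\item $C(n,K_5)=\Omega(n^{1/2})$ and $C(n,K_5)=O(n^{1/2}\log^2n)$.
\end{itemize}
\end{theorem}

We do not determine the exponent for any $r\geqslant6$. In Section~\ref{sec:conclusions} we show that an upper bound matching Theorem~\ref{thm:cliques} for large $r$ would give graphs of high girth that are denser than the best known ones.

The exponent tends to $1$ not only for cliques, but along every sequence of graphs whose number of edges tends to infinity. This takes stars, matchings and paths beyond the exponent $1/2$ of~\cite{CX}.

\begin{theorem}\label{thm:sparse}
Let $m\geqslant1$ be an integer. Then $C(n,H)=\Omega(n^{1-1/(m+1)})$ whenever one of the following holds:
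\begin{itemize}
\item $H$ has a vertex of degree at least $6m+4$;
\item $H$ has a matching of size $2m^2+4m+1$;
\item $H$ has more than $60m^3$ edges.
\end{itemize}
\end{theorem}

Finally, we settle the case excluded from the last item of Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:P3K2}
$C(n,P_3\sqcup K_2)\leqslant\exp\bigl(O((\log n)^{2/3}(\log\log n)^{1/3})\bigr)=n^{o(1)}$.
\end{theorem}

Adding isolated vertices to $H$ cannot increase $C(n,H)$, so the classification is now complete.

\begin{corollary}
If $H$ has at least $5$ edges, or is a triangle-free graph with $4$ edges other than $P_3\sqcup K_2$ with isolated vertices possibly added, then $C(n,H)=\Omega(n^b)$ for some $b>0$. For every other graph, $C(n,H)=n^{o(1)}$.
\end{corollary}

\noindent\textbf{Notation.} We write $P_t$ for the path with $t$ edges, $\sqcup$ for vertex-disjoint union, and $V$ for $V(K_n)$. Given colorings $(f_v)_{v\in V}$, a vertex $v$ of a subgraph $T\subseteq K_n$ is \emph{spoiled} in $T$ if $f_v$ repeats a color on $E(T)$. We call $T$ \emph{bad} if all its vertices are spoiled. Thus $C(n,H)>k$ means that every family of $k$-colorings has a bad copy of $H$. The graph $H$ is fixed, $n$ is large, and implied constants may depend on $H$.

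\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:pre} contains four short lemmas. Theorems~\ref{thm:cliques}, \ref{thm:bipartite} and~\ref{thm:small} are proved in Section~\ref{sec:dense}, Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}, and Theorem~\ref{thm:P3K2} in Section~\ref{sec:last}. Section~\ref{sec:conclusions} discusses the remaining gaps.

\section{Preliminaries}\label{sec:pre}

The first lemma completes a bad subgraph of $H$ to a bad copy of $H$.

\begin{lemma}\label{lem:extend}
Let $T\subseteq K_n$ be bad and isomorphic to a subgraph of $H$. Suppose that $T$ has distinct edges $e,e'$ such that $f_v(e)=f_v(e')$ for at least $|V(H)|$ vertices $v$. Then there is a bad copy of $H$.
\end{lemma}

\begin{proof}
Extend $T$ to a copy of $H$, using only new vertices $v$ with $f_v(e)=f_v(e')$.
\end{proof}

A \emph{$k$-labeling} of $V$ is a family of maps $h_v$, $v\in V$, from $V\setminus\{v\}$ to a set of $k$ labels. For distinct $a,b\in V$ put
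\[
A(a,b)=\{v\in V\setminus\{a,b\}:h_v(a)=h_v(b)\}.
\]
A nonempty set $S\subseteq V$ is \emph{closed} if every $v\in S$ lies in $A(a,b)$ for some distinct $a,b\in S$. For example, if $h_v(u)=f_v(vu)$, then every closed set spans a bad clique. Given a graph $\Gamma$ on $V$, the \emph{classes at $v$} are the sets $\{u\in N_\Gamma(v):h_v(u)=i\}$, one for each label $i$.

\begin{lemma}\label{lem:clean}
Let $R\geqslant1$ be an integer and let $\eta=1/(100R)$. For every $k$-labeling of a set $V$ of size $n\geqslant2$, there is a bipartite graph $\Gamma$ on $V$ with at least $\eta n^2$ edges such that
\begin{enumerate}
\item[(i)] $|A(a,b)|\geqslant R$ whenever $a,b$ are distinct members of one class;
\item[(ii)] every nonempty class has more than $\eta n/k$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a complete bipartite graph on $V$ with at least $n^2/5$ edges. Call a pair of edges $\{va,vb\}$ \emph{poor} if $v\in A(a,b)$ and $|A(a,b)|<R$. There are at most $Rn^2/2$ poor pairs. Keep each edge independently with probability $1/(5R)$, and then delete one edge from each surviving poor pair. The expected number of remaining edges is at least $n^2/(25R)-n^2/(50R)=2\eta n^2$. So some graph with at least $2\eta n^2$ edges satisfies (i).

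As long as some vertex $v$ has a nonempty class with at most $\eta n/k$ members, delete the edges joining $v$ to this class. Each of the $nk$ classes is treated at most once, so at most $\eta n^2$ edges are lost.
\end{proof}

For the upper bounds we identify $V$ with a subset of $\{0,1\}^M$, where $M=\lceil\log_2n\rceil$. We write $u[i]$ for the $i$-th bit of $u$, and $\delta(u,w)$ for the first coordinate in which $u$ and $w$ differ. We call $v$ \emph{equidistant} from $u$ and $w$ if $\delta(v,u)=\delta(v,w)$. To \emph{split} a set of at least two vertices is to divide it into two parts according to the first coordinate on which it is not constant. The function $\delta$ was used for this problem in~\cite{JJ}.

\begin{lemma}\label{lem:delta}\
\begin{enumerate}
\item[(i)] Among any three vertices, exactly one is equidistant from the other two.
\item[(ii)] Consider a labeling in which $h_v(u)$ determines $\delta(v,u)$. If there is a closed set of size at most $4$, then there is one that splits into parts $\{x,x'\}$ and $\{y,y'\}$ with $x,x'\in A(y,y')$ and $y,y'\in A(x,x')$.
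\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the three vertices. The vertex that forms a part by itself is the only equidistant one.

For (ii), take a minimal closed set $S$, so that $3\leqslant|S|\leqslant4$, and split it at coordinate $i$. Suppose that one part is a single vertex $z$. For each $v$ in the other part, $z$ is the only vertex of $S$ with $\delta(v,z)=i$. Hence $S\setminus\{z\}$ is closed, contrary to minimality. So both parts have size $2$, and the only pair in $S$ from which a given vertex of $S$ is equidistant is the opposite part.
\end{proof}

The last lemma is the Reed--Solomon code.

\begin{lemma}\label{lem:RS}
For every integer $s\geqslant1$ and every finite set $I$, there are a prime $q\leqslant2\max\{|I|,n^{1/s}\}$ and maps $g_i:V\to\F_q$, $i\in I$, such that any two distinct vertices agree under fewer than $s$ of these maps.
\end{lemma}

\begin{proof}
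Choose $q\geqslant\max\{|I|,n^{1/s}\}$ by Bertrand's postulate and regard $I$ as a subset of $\F_q$. Assign distinct polynomials of degree less than $s$ to the vertices, and let $g_i$ be evaluation at $i$.
\end{proof}

\section{Dense graphs}\label{sec:dense}

\subsection{Small closed sets}

The lower bounds in this section all follow from the next proposition.

\begin{proposition}\label{prop:closed}
For all integers $m,R\geqslant1$ there is $c>0$ with the following property. For every $k$-labeling of an $n$-element set with $k\leqslant cn^{m/(m+1)}$, there are disjoint nonempty sets $S_0,S_1$ such that
\begin{enumerate}
\item[(i)] $|S_0|+|S_1|\leqslant3m+2$ and $|S_0|,|S_1|\leqslant3\lceil m/2\rceil+1$;
\item[(ii)] for $j\in\{0,1\}$ and every $v\in S_j$, there are distinct $a,b\in S_{1-j}$ with $v\in A(a,b)$ and $|A(a,b)|\geqslant R$.
\end{enumerate}
In particular, $S_0\cup S_1$ is closed.
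\end{proposition}

\begin{proof}
Take $\eta$ and $\Gamma$ from Lemma~\ref{lem:clean}, and put $\ell=m+1$ and $D=\eta n/(2k)$. If $c\leqslant\eta/2$, then $D\geqslant1$, so every nonempty class has at least $D+1$ members.

A \emph{thread} of length $t\geqslant1$ is a walk $v_0v_1\dots v_t$ in $\Gamma$ such that
\[
v_{i-1}\neq v_{i+1}\quad\text{and}\quad h_{v_i}(v_{i-1})=h_{v_i}(v_{i+1})\qquad\text{for all }0<i<t.
\]
Vertices may repeat. Reversals and subwalks of threads are threads. A \emph{partner} of the thread $v_0\dots v_t$ is a thread $w_0\dots w_t$ with
\[
w_0=v_0,\qquad w_t=v_t,\qquad w_1\neq v_1,\qquad h_{v_0}(w_1)=h_{v_0}(v_1).
\]
Call $v_0\dots v_t$ \emph{rigid} if none of the threads $v_i\dots v_t$, $0\leqslant i<t$, has a partner.

\medskip
\noindent\emph{Step 1: there are at most $n^2k$ rigid threads of length $\ell$.}
Let $v_0\dots v_\ell$ and $w_0\dots w_\ell$ be distinct threads with $v_0=w_0$, $v_\ell=w_\ell$ and $h_{v_0}(v_1)=h_{v_0}(w_1)$. Let $i$ be the least index with $v_{i+1}\neq w_{i+1}$. Then $h_{v_i}(v_{i+1})=h_{v_i}(w_{i+1})$. For $i=0$ this is assumed, and for $i>0$ both sides equal $h_{v_i}(v_{i-1})$. So $w_i\dots w_\ell$ is a partner of $v_i\dots v_\ell$. Hence a rigid thread of length $\ell$ is determined by the triple $(v_0,v_\ell,h_{v_0}(v_1))$.

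\medskip
\noindent\emph{Step 2: there is a thread $v_{-\ell}\dots v_{2\ell}$ in which no subwalk of length $\ell$ is rigid in either direction.}
We use a stationary non-backtracking walk, as in the proof of the Moore bound in~\cite{AHL}. Choose $(v_{-\ell},v_{-\ell+1})$ uniformly among the $2e(\Gamma)$ ordered edges. Given $(v_{i-1},v_i)$, choose $v_{i+1}$ uniformly among the other members of the class at $v_i$ that contains $v_{i-1}$.

Consider an ordered edge $(v,w)$, where $w$ lies in a class of size $s$ at $v$. It can be reached in one step from exactly $s-1$ ordered edges, from each with probability $1/(s-1)$. So every pair $(v_i,v_{i+1})$ is uniformly distributed. Consequently $v_j\dots v_{j+\ell}$ equals any prescribed thread with probability at most $1/(2\eta n^2D^m)$. There are $2\ell+1$ values of $j$ and two directions. By Step 1, the probability of failure is at most
\[
2(2\ell+1)\cdot\frac{n^2k}{2\eta n^2D^m}
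=\frac{(2\ell+1)2^m}{\eta^{m+1}}\cdot\frac{k^{m+1}}{n^m}
\leqslant(2\ell+1)2^m\Bigl(\frac c\eta\Bigr)^{m+1},
\]
which is less than $1$ if $c$ is small.

\medskip
\noindent\emph{Step 3: the closed set.}
Fix a thread as in Step 2. For $i<j$, call $[i,j]$ a \emph{forward} interval if $v_iv_{i+1}\dots v_j$ has a partner, and a \emph{backward} interval if $v_jv_{j-1}\dots v_i$ has a partner. By Step 2, every index in $[0,\ell]$ is the right end of a forward interval of length at most $\ell$. It is also the left end of a backward interval of length at most $\ell$.

In particular, $[0,\ell]$ contains a forward interval. Let $[i,j]$ be a shortest interval of either kind inside $[0,\ell]$. Reversing the whole thread if necessary, we may assume that it is a forward interval. Let $[i,j']$ be a backward interval with $j'-i\leqslant\ell$. The choice of $[i,j]$ gives $j'\geqslant j$. Consider the three threads
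\[
Q=v_i\dots v_{j'},\qquad Q'=\text{a partner of }v_i\dots v_j,\qquad Q''=\text{a partner of }v_{j'}\dots v_i,
\]
and let $S$ be the set of all their vertices.

Every $v\in S$ has two distinct members of $S$ in one of its classes. If $v$ occurs in the interior of one of the three threads, take its two neighbors on that thread. The ends of the threads are $v_i$, $v_j$ and $v_{j'}$, and $v_j$ is interior to $Q$ unless $j=j'$. For $v_i$, take $v_{i+1}$ and the second vertex of $Q'$. For $v_{j'}$, take $v_{j'-1}$ and the second vertex of $Q''$.

Let $S_0$ and $S_1$ be the intersections of $S$ with the two sides of $\Gamma$. Then (ii) follows from Lemma~\ref{lem:clean}(i). The thread $Q$ has at most $m+2$ vertices, and each of $Q',Q''$ adds at most $m$ interior vertices. All three threads alternate between the sides of $\Gamma$, so (i) holds.
\end{proof}

\subsection{Cliques and complete bipartite graphs}

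\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $m=\lfloor(r-2)/3\rfloor$ and $R=r$, and let $(f_v)$ be $k$-colorings with $k\leqslant cn^{m/(m+1)}$. Apply Proposition~\ref{prop:closed} to $h_v(u)=f_v(vu)$. It gives a closed set $S$ with $|S|\leqslant3m+2\leqslant r$, and distinct $a,b\in S$ with $|A(a,b)|\geqslant r$. Add $r-|S|$ vertices of $A(a,b)\setminus S$ to $S$. The resulting set is closed, so it spans a bad $K_r$. Since $m+1=\lfloor(r+1)/3\rfloor$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Use the same labeling, with $m=2\lfloor(s-1)/3\rfloor$ and $R=s+t$. Then $|S_0|,|S_1|\leqslant3m/2+1\leqslant s$. Each $S_j$ contains distinct $a_j,b_j$ with $|A(a_j,b_j)|\geqslant s+t$. Enlarge $S_0$ to size $s$ with unused vertices of $A(a_1,b_1)$, and then enlarge $S_1$ to size $t$ with unused vertices of $A(a_0,b_0)$. The complete bipartite graph between the two sets is bad.
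\end{proof}

\subsection{The clique on four vertices}

We now prove Theorem~\ref{thm:small}. Both constructions combine $\delta$ with an algebraic coloring. Combinations of a similar kind were used for the Erd\H{o}s--Gy\'arf\'as problem in~\cite{Mub,CH}.

Since $C(n,K_4)\geqslant C(n,C_4)=\Omega(n^{1/3})$ by Theorem~\ref{thm:known}, the first item reduces to showing that $C(n,K_4)=O(n^{1/3})$.

For each $i\in[M]$ choose a prime $p_i$ with $2^{(M-i)/3}\leqslant p_i\leqslant2\cdot2^{(M-i)/3}$, and an injection $\{0,1\}^{M-i}\to\F_{p_i^2}\times\F_{p_i}$. Let $(\xi_i(u),\tau_i(u))$ be the image of the last $M-i$ bits of $u$. Let $\pi_{i,0},\pi_{i,1}:\F_{p_i^2}\to\F_{p_i}$ be the coordinate maps of a basis. Define
\[
h_v(u)=\Bigl(i,\ \pi_{i,v[i]}\bigl(\xi_i(v)\xi_i(u)\bigr)+\tau_i(u)\Bigr),\qquad\text{where }i=\delta(v,u).
\]
The number of labels is $K=\sum_ip_i=O(n^{1/3})$.

We claim that there is no closed set of size at most $4$. Otherwise take $x,x',y,y'$ as in Lemma~\ref{lem:delta}(ii), split at coordinate $i$, with $x[i]=x'[i]=0$. Subtracting the equations $h_x(y)=h_x(y')$ and $h_{x'}(y)=h_{x'}(y')$ shows that $\pi_{i,0}$ vanishes on
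\[
\bigl(\xi_i(x)-\xi_i(x')\bigr)\bigl(\xi_i(y)-\xi_i(y')\bigr).
\]
The equations for $y$ and $y'$ show that $\pi_{i,1}$ vanishes on it too, so this product is zero. By symmetry, suppose that $\xi_i(y)=\xi_i(y')$. Then $h_x(y)=h_x(y')$ gives $\tau_i(y)=\tau_i(y')$. As $y$ and $y'$ share their first $i$ bits, we get $y=y'$, a contradiction.

Identify the labels with the elements of $\mathbb{Z}_K$, and set
\[
f_v(vu)=(0,h_v(u)),\qquad f_v(uw)=(1,h_v(u)+h_v(w))\quad\text{if }v\notin\{u,w\}.
\]
Let $v$ be spoiled in a copy of $K_4$. Two edges of the same color under $f_v$ either both contain $v$ or both avoid it. In either case they have the form $za,zb$, and then $v\in A(a,b)$. So a bad $K_4$ would be a closed set of size $4$. Hence $C(n,K_4)\leqslant2K=O(n^{1/3})$. \qed

\subsection{The clique on five vertices}

The lower bound is the case $r=5$ of Theorem~\ref{thm:cliques}. For the upper bound, take a prime $p\geqslant5$ with $\sqrt n\leqslant p\leqslant2\sqrt n$, and assign distinct points $(\alpha_v,\beta_v)\in\F_p^2$ to the vertices. Put
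\[
g_v(u)=\beta_u-\alpha_v\alpha_u,\qquad h_v(u)=(\delta(v,u),g_v(u)).
\]
If $v\in A(u,w)$, then
\begin{equation}\label{eq:slope}
\beta_u-\beta_w=\alpha_v(\alpha_u-\alpha_w),\qquad\text{and hence }\alpha_u\neq\alpha_w.
\end{equation}
Thus $\alpha$ is constant on each set $A(x,y)$, and
\begin{equation}\label{eq:empty}
A(u,w)=\emptyset\quad\text{whenever $u,w$ are distinct members of some }A(x,y).
\end{equation}
By Lemma~\ref{lem:delta}(ii), there is no closed set of size at most $4$.

Let $f_v(vu)=h_v(u)$. For an edge $uw$ avoiding $v$, with $\delta(v,u)\leqslant\delta(v,w)$, let
\[
f_v(uw)=\bigl(\delta(v,u),\ \delta(v,w),\ g_v(u)+\lambda g_v(w)\bigr),\qquad
\lambda=\begin{cases}1&\text{if }\delta(v,u)=\delta(v,w),\\2&\text{otherwise.}\end{cases}
\]
This uses at most $(M+M^2)p=O(n^{1/2}\log^2n)$ colors. Edges containing $v$ never share a color with edges avoiding $v$.

Suppose that $S$ spans a bad $K_5$, and let $v\in S$. If $f_v(zu)=f_v(zw)$ with $u\neq w$, then $\delta(v,u)=\delta(v,w)$, and consequently $g_v(u)=g_v(w)$. So at least one of the following holds.
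\begin{enumerate}
\item[(a)] $v\in A(u,w)$ for some distinct $u,w\in S$.
\item[(b)] Two disjoint edges covering $S\setminus\{v\}$ have the same color under $f_v$. In this case every value of $\delta(v,\cdot)$ on $S\setminus\{v\}$ occurs an even number of times.
\end{enumerate}
Split $S$, at coordinate $i$ say.

\medskip
\noindent\textbf{Case 1.} One part is a single vertex $z$. For every $v\in S\setminus\{z\}$, the value $i$ of $\delta(v,\cdot)$ occurs only at $z$. So (b) fails, and (a) holds with $u,w\neq z$. Thus $S\setminus\{z\}$ is closed, a contradiction.

\medskip
\noindent\textbf{Case 2.} The parts are $\{x,y\}$ and $\{a,b,c\}$. By Lemma~\ref{lem:delta}(i), we may assume that $c$ is equidistant from $a$ and $b$. Then (b) fails for $a$ and $b$, and (a) forces $a,b\in A(x,y)$. So $\alpha_a=\alpha_b$ and $A(a,b)=\emptyset$.

Condition (b) also fails for $x$ and $y$, so each of them lies in $A(a,c)$ or in $A(b,c)$. They do not lie in the same one, by~\eqref{eq:empty}. Assume that $x\in A(a,c)$ and $y\in A(b,c)$. By~\eqref{eq:slope},
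\[
\theta=(\alpha_a-\alpha_c)(\alpha_x-\alpha_y)\neq0.
\]
In particular $\alpha_c\neq\alpha_a$, so $c\notin A(x,y)$. Also $c\notin A(a,b)$, so (a) fails for $c$. By (b), either $f_c(xa)=f_c(yb)$ or $f_c(xb)=f_c(ya)$. Therefore
\[
g_c(x)-g_c(y)=\pm2\bigl(g_c(a)-g_c(b)\bigr).
\]
On the other hand, \eqref{eq:slope} gives
\begin{align*}
g_c(x)-g_c(y)&=\alpha_a(\alpha_x-\alpha_y)-\alpha_c(\alpha_x-\alpha_y)=\theta,\\
g_c(a)-g_c(b)&=(\beta_a-\beta_c)-(\beta_b-\beta_c)=\alpha_x(\alpha_a-\alpha_c)-\alpha_y(\alpha_a-\alpha_c)=\theta.
\end{align*}
So $\theta=\pm2\theta$, which is impossible since $p\geqslant5$. This completes the proof of Theorem~\ref{thm:small}. \qed

\section{Sparse graphs}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. Its third item follows from the first two. Indeed, if $H$ has maximum degree at most $6m+3$ and no matching of size $2m^2+4m+1$, then Vizing's theorem gives $e(H)\leqslant(6m+4)(2m^2+4m)\leqslant60m^3$.

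Throughout, let $R=|V(H)|$, and let $(f_v)$ be $k$-colorings with $k\leqslant cn^{m/(m+1)}$, where $c=c(m,R)>0$ is sufficiently small.

\subsection{Stars}

Suppose that $H$ has a vertex of degree at least $6m+4$. Fix $z\in V$, and define a labeling of $V\setminus\{z\}$ by $h_v(u)=f_v(zu)$. Apply Proposition~\ref{prop:closed} repeatedly, each time to the vertices not yet used. Since $k=o(n)$, at least $n/2$ vertices are available in each of the first $k+1$ rounds. We obtain $k+1$ disjoint closed sets of size at most $3m+2$, each containing distinct $a,b$ with $|A(a,b)|\geqslant R$.

Two of these sets, say $S$ and $S'$, contain vertices $u\in S$ and $u'\in S'$ with $f_z(zu)=f_z(zu')$. The star with center $z$ and leaf set $S\cup S'$ is then bad, and it has at most $6m+4$ leaves. Lemma~\ref{lem:extend}, applied with edges $za$ and $zb$ as above, gives a bad copy of $H$. \qed

\subsection{Matchings}

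Suppose that $H$ has a matching of size $2m^2+4m+1$. We first find many edges whose ends can be spoiled with the help of only $m+1$ fixed edges. We then use these many edges to spoil the ends of the fixed ones. For $m=1$ this is essentially the argument of~\cite{CX} for a matching of size $7$. Put
\[
t=(2m+3)k,\qquad d=\Bigl\lfloor\frac{n}{4(R+2)t}\Bigr\rfloor .
\]
As $c$ is small, we have $d^m\geqslant t$ and $2(m+1)t\leqslant n/2$.

We construct pairwise vertex-disjoint matchings $\cM_0,\dots,\cM_m$, each with $t$ edges. For $0\leqslant j<m$ we also choose an edge $e_j\in\cM_j$, and give each $g\in\cM_{j+1}$ a \emph{parent} $\pi(g)\in\cM_j\setminus\{e_j\}$. The \emph{root} of $g\in\cM_j$ is $\pi^j(g)\in\cM_0$. We require the following.
\begin{enumerate}
\item[(i)] For $g\in\cM_{j+1}$, the set $\{z:f_z(\pi(g))=f_z(e_j)\}$ contains both ends of $g$ and has at least $R$ elements.
\item[(ii)] The edges of $\cM_j$ have at most $\lceil t/d^j\rceil$ distinct roots.
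\end{enumerate}

Let $\cM_0$ be any matching of size $t$, and suppose that $\cM_j$ has been constructed, where $j<m$. At least $n/2$ vertices are unused. For each unused $z$, at least $t-k\geqslant t/2$ edges of $\cM_j$ share their color under $f_z$ with another edge of $\cM_j$. By averaging, there are an edge $e_j\in\cM_j$ and a set $Z$ of at least $n/4$ unused vertices such that each $z\in Z$ has an edge $g(z)\in\cM_j\setminus\{e_j\}$ with $f_z(g(z))=f_z(e_j)$.

Let $b$ be the number of roots of $\cM_j$, and partition $Z$ into $b$ possibly empty parts according to the root of $g(z)$. Keep only the $\lceil b/d\rceil$ largest parts. Together they contain at least $|Z|/d\geqslant(R+2)t$ vertices. Now group these vertices according to $g(z)$ itself. Discard every group with fewer than $R$ vertices, and one vertex from every other group of odd size. There are at most $t$ groups, so at most $Rt$ vertices are discarded and at least $2t$ remain. Pair the remaining vertices within their groups, and let $\cM_{j+1}$ consist of $t$ of these pairs. The parent of a pair $zz'$ is $g(z)=g(z')$. Then (i) holds, and so does (ii), because $\lceil b/d\rceil\leqslant\lceil t/d^{j+1}\rceil$.

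Since $d^m\geqslant t$, all edges of $\cM_m$ have the same root $g_0$. Let $B=\{g_0,e_0,\dots,e_{m-1}\}$, and let $U$ be the set of the $2m+2$ ends of these edges. For each $z\in U$, at most $k$ edges of $\cM_m$ have a color under $f_z$ that occurs only once in $\cM_m$. As $t>(2m+2)k$, some edge $g^*\in\cM_m$ is not of this kind for any $z\in U$. So for each $z\in U$ there is $g_z\in\cM_m\setminus\{g^*\}$ with $f_z(g_z)=f_z(g^*)$.

Let $T$ consist of $B$, the edge $g^*$, the edges $g_z$, and all ancestors of $g^*$ and of the edges $g_z$. Then $T$ is a matching with at most
\[
(m+1)+m(2m+3)=2m^2+4m+1
\]
edges. Each $z\in U$ is spoiled by $g^*$ and $g_z$. Every edge $g$ of $T$ outside $B$ lies in some $\cM_{j+1}$, and its ends are spoiled by $\pi(g)$ and $e_j$, which both belong to $T$. So $T$ is bad. By (i), Lemma~\ref{lem:extend} applies with the edges $\pi(g^*)$ and $e_{m-1}$. This completes the proof of Theorem~\ref{thm:sparse}. \qed

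\section{The graph $P_3\sqcup K_2$ needs subpolynomially many colors}\label{sec:last}

Janzer and Janzer~\cite{JJ} treated $P_3$ by means of a coloring from the work of Conlon, Fox, Lee and Sudakov~\cite{CFLS} on the grid Ramsey problem. Property (P1) below is a variant of the idea behind that coloring. The additional property (P2) lets us handle the extra edge. We write $\delta(e)=\delta(u,w)$ for an edge $e=uw$.

\begin{lemma}\label{lem:grid}
There are a coloring $\phi$ of $E(K_n)$ and a coloring $\psi_e$ of $V$ for each edge $e$, all with colors from a set of size $\exp(O(M^{2/3}(\log M)^{1/3}))$, such that $\phi(e)$ determines $\delta(e)$ and the following hold.
\begin{enumerate}
\item[(P1)] There are no edges $uu'$ and $ww'$ with both $\psi_{ww'}(u)=\psi_{ww'}(u')$ and $\psi_{uu'}(w)=\psi_{uu'}(w')$.
\item[(P2)] If $\phi(uu')=\phi(uu'')$ and $\psi_e(u)=\psi_e(u')$, then $\psi_e(u'')=\psi_e(u)$.
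\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil(M/\log M)^{1/3}\rceil$, and let $\mathcal S$ be the family of subsets of $[M]$ of size less than $s$, so that $|\mathcal S|\leqslant M^s$. Apply Lemma~\ref{lem:RS} twice to obtain maps $g_i$ for $i\in[M]$ and maps $g'_S$ for $S\in\mathcal S$. Put $\chi_S(u)=\bigl((u[i])_{i\in S},\,g'_S(u)\bigr)$. For an edge $e=uw$, let
\[
S(e)=\{i\in[M]:g_i(u)=g_i(w)\},\qquad \mathcal T(e)=\{S\in\mathcal S:\chi_S(u)=\chi_S(w)\}.
\]
Both sets have fewer than $s$ elements. Define
\[
\phi(e)=(\delta(e),S(e),\mathcal T(e)),\qquad \psi_e(v)=\bigl(g_{\delta(e)}(v),\chi_{S(e)}(v)\bigr).
\]
The number of values of $\phi$ is at most $M^{1+s+s^2}$. The number of values of the maps $\psi_e$ is at most $2^s\cdot(2\max\{M^s,n^{1/s}\})^2$. Both are $\exp(O(s^2\log M+M/s))$, as required.

If $\psi_{ww'}(u)=\psi_{ww'}(u')$, then $\delta(ww')\in S(uu')$. So $w$ and $w'$ differ in a coordinate of $S(uu')$, and $\psi_{uu'}(w)\neq\psi_{uu'}(w')$. This proves (P1). Next, $\psi_e(u)=\psi_e(u')$ holds exactly when $\delta(e)\in S(uu')$ and $S(e)\in\mathcal T(uu')$. This condition depends on $uu'$ only through $\phi(uu')$, which proves (P2).
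\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P3K2}]
Every edge $e$ has a \emph{$0$-end} and a \emph{$1$-end}, according to the bit in coordinate $\delta(e)$. If $u$ is the $0$-end and $w$ the $1$-end of $e$, let
\[
f_v(e)=\begin{cases}\delta(e)&\text{if }v\in e,\\
\bigl(\delta(e),\phi(vu),\phi(vw),\psi_{vw}(u),\psi_{vu}(w)\bigr)&\text{if }v\notin e.\end{cases}
\]
The number of colors is within the stated bound. Suppose that $f_v(e)=f_v(e')$ with $e\neq e'$. Then $\delta(e)=\delta(e')$, and $v$ lies in both edges or in neither. If it lies in neither, we have two further facts.
\begin{enumerate}
\item[(F1)] If $u\in e$ and $u'\in e'$ have the same bit in coordinate $\delta(e)$, then $\phi(vu)=\phi(vu')$. In particular, $\delta(v,u)=\delta(v,u')$.
\item[(F2)] If $e=zu$ and $e'=zu'$, then $\psi_{vz}(u)=\psi_{vz}(u')$. This holds because $z$ is the $0$-end of both edges or the $1$-end of both.
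\end{enumerate}

Suppose that there is a bad copy with edges $e_1=ab$, $e_2=bc$, $e_3=cd$ and $e_4=xy$. Say that $v$ \emph{has $ij$} if $f_v(e_i)=f_v(e_j)$. Each vertex has at least one of the pairs listed below it.
\[
\begin{array}{c|c|c|c|c}
a&b&c&d&x\text{ and }y\\\hline
23,\ 24,\ 34&12,\ 34&23,\ 14&12,\ 14,\ 24&12,\ 13,\ 23
\end{array}
\]
Any pair for $b$ and any pair for $c$ share exactly one index. So at least three of the four edges have the same value of $\delta$, say $i$. We first show that the remaining edge has this value too.
\begin{itemize}
\item Suppose that $\delta(e_4)\neq i$. Then $a$ has $23$ and $d$ has $12$. By (F2), $\psi_{ac}(b)=\psi_{ac}(d)$ and $\psi_{db}(a)=\psi_{db}(c)$, contrary to (P1).
\item Suppose that $\delta(e_2)\neq i$. Then $a$ and $b$ have $34$, while $c$ and $d$ have $14$. Consider the $0$-ends of $e_1,e_3,e_4$. By (F1), each of the first two is equidistant from the other two, contrary to Lemma~\ref{lem:delta}(i).
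\item Suppose that $\delta(e_3)\neq i$. Then $a$ has $24$ and $c$ has $14$. Here $a[i]=c[i]$, and we may name the ends of $e_4$ so that $x[i]=a[i]$. By (F1), both $a$ and $c$ are equidistant from the other two vertices of $\{a,c,x\}$, contrary to Lemma~\ref{lem:delta}(i).
\item The case $\delta(e_1)\neq i$ is symmetric to the previous one.
\end{itemize}

So $\delta$ equals $i$ on all four edges. Name the ends of $e_4$ so that $a[i]=c[i]=x[i]$ and $b[i]=d[i]=y[i]$. We claim that there is $p\in\{a,x\}$ with
\begin{equation}\label{eq:p}
\psi_{pc}(b)=\psi_{pc}(d),\qquad\text{and either }p=a\text{ or }\phi(ac)=\phi(ap).
\end{equation}
If $a$ has $23$, take $p=a$ and use (F2). Otherwise $a$ has $24$ or $34$, and (F1) gives $\phi(ac)=\phi(ax)$. By Lemma~\ref{lem:delta}(i), $x$ is then not equidistant from $a$ and $c$. So by (F1), $x$ has neither $12$ nor $13$. Hence $x$ has $23$, and we take $p=x$.

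Reversing the path and exchanging $x$ and $y$, we likewise find $q\in\{d,y\}$ with
\begin{equation}\label{eq:q}
\psi_{qb}(c)=\psi_{qb}(a),\qquad\text{and either }q=d\text{ or }\phi(db)=\phi(dq).
\end{equation}
By (P2), the first part of~\eqref{eq:q} and the second part of~\eqref{eq:p} give $\psi_{qb}(p)=\psi_{qb}(c)$. The other two parts give $\psi_{pc}(q)=\psi_{pc}(b)$. This contradicts (P1) for the edges $pc$ and $qb$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusions}

For large $r$, the function $C(n,K_r)$ is now known to lie between $n^{1-(3+o(1))/r}$ and $O(n^{1-2/r})$. The next observation shows why it may be hard to close this gap from above. It uses the auxiliary graph of~\cite{JJ}.

\begin{proposition}
If $C(n,K_r)\leqslant k$ and $n\geqslant2$, then there is a graph with $nk$ vertices, at least $n^2/(100r)$ edges, and no cycle of length at most $r$.
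\end{proposition}

\begin{proof}
Take $k$-colorings with no bad $K_r$, and apply Lemma~\ref{lem:clean} with $h_v(u)=f_v(vu)$ and $R=r$. Form a graph on $V\times[k]$ by joining $(u,h_u(v))$ to $(v,h_v(u))$ for each edge $uv$ of $\Gamma$. Distinct edges of the new graph come from distinct edges of $\Gamma$. So the first coordinates along a cycle of length at most $r$ would form a closed set of size at most $r$, containing distinct $a,b$ with $|A(a,b)|\geqslant r$. This set would extend to a bad $K_r$ as in the proof of Theorem~\ref{thm:cliques}.
\end{proof}

Thus, if Theorem~\ref{thm:cliques} is tight for $r$ and $m=\lfloor(r-2)/3\rfloor$, then there are graphs with $N$ vertices, girth greater than $r$ and $\Omega(N^{1+1/(2m+1)})$ edges. This exponent is $1+(3/2+o(1))/r$. The best general construction we know of, due to Lazebnik, Ustimenko and Woldar~\cite{LUW}, gives $1+(4/3+o(1))/r$. Such graphs would exist under Erd\H{o}s's girth conjecture, so this is not evidence against tightness.

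\begin{problem}
Is $C(n,K_r)=n^{1-1/\lfloor(r+1)/3\rfloor+o(1)}$ for every $r\geqslant5$?
\end{problem}

The first open case is $r=6$, where the exponent lies between $1/2$ and $2/3$. We also do not know whether the logarithmic factor for $K_5$ is necessary.

For a star with $t$ edges, Theorems~\ref{thm:known} and~\ref{thm:sparse} give $C(n,H)=n^{1-\Theta(1/t)}$ as $t$ grows. For a matching with $t$ edges, they only place the exponent between $1-O(t^{-1/2})$ and $1-1/t$. It would be interesting to decide which order is correct.

\end{document}
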